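# The contact analytic torsion is not the Ray–Singer torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumin and Seshadri defined an analytic torsion for the contact complex and asked whether it equals the Ray–Singer torsion. We show that it does not. In dimension three we compute the difference exactly, and the two agree if and only if the manifold is Sasakian. In every dimension and on every closed cooriented contact manifold, the logarithm of their ratio is unbounded as the metric data vary. This holds for both normalizations of the contact complex in use.

## 1. Introduction

Let $(M,H)$ be a closed cooriented contact manifold of dimension $2n+1$, and let $F\ne0$ be a unitary flat bundle. A *structure* is a pair $(\theta,J)$ consisting of a positive contact form and a compatible complex structure on $H$. It determines the Reeb field $T$ and the metric $g=d\theta(\cdot,J\cdot)+\theta^2$.

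Rumin and Seshadri [RuS] used Rumin's complex [R1] to define a torsion metric $\|\cdot\|_C$ on $\det H^*(M,F)$. Kitaoka [K1] and Rumin [R2] use a second version, $\|\cdot\|_N$, in which the differentials are normalized by constants. The two versions coincide when $n=1$. The question raised in [RuS] is whether the contact metric equals the Ray–Singer metric $\|\cdot\|_{RS}$, that is, whether the Cheeger–Müller theorem holds for the contact complex.

**Previous results.**

* Rumin and Seshadri proved equality on CR Seifert 3-manifolds. On general 3-manifolds they described the dependence on the structure in terms of universal constants, which they left undetermined.
* Albin and Quan [AQ] proved that $\log(\|\cdot\|_C/\|\cdot\|_{RS})$ is the integral of a local invariant. They did not determine it, or decide whether it vanishes. It is recorded as unknown in [H2] and [R2].
* The normalized torsion was computed on spheres and lens spaces by Kitaoka [K1, K2], on CR Seifert manifolds of all dimensions by Rumin [R2], and on CR symmetric spaces by Henningsen [He]. Rumin obtains equality with the Ray–Singer torsion for acyclic $F$. All these manifolds are Sasakian.

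**New results.** In dimension three, let $\chi$ and $\kappa$ be the two basic sub-Riemannian invariants, as in [B]. The eigenvalues of $\frac12\mathcal L_Tg$ on $H$ are $\pm\chi$, and $\kappa$ is a constant multiple of the Tanaka–Webster curvature.

**Theorem A.** *If $\dim M=3$, then for every structure*
$$
\log\frac{\|\cdot\|_C}{\|\cdot\|_{RS}}=-\operatorname{rk}F\;\frac{\log2}{8\pi^2}\int_M\chi^2\,d\mathrm{vol}_g .
$$
*In particular $\|\cdot\|_C\le\|\cdot\|_{RS}$, with equality if and only if the structure is Sasakian.*

For example, the two metrics never agree on a hyperbolic 3-manifold.

**Theorem B.** *For every $n\geq1$, every $(M^{2n+1},H)$ and every $F$, both $\log(\|\cdot\|_C/\|\cdot\|_{RS})$ and $\log(\|\cdot\|_N/\|\cdot\|_{RS})$ are unbounded functions of $(\theta,J)$.*

So neither metric is a contact invariant, on any contact manifold. For $n\ge2$ we compute a nonzero second variation of each (Proposition 8). We do not obtain a closed formula for the whole local term in those dimensions.

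**Method.** We follow Barilari's computation of the first sub-Riemannian heat coefficient [B]. He treats the structure as a perturbation of the Heisenberg model, expands by Duhamel's formula, and fixes a universal constant on $SU(2)$. For the torsion, the known models do not detect the missing term, so we calibrate on second-order deformations of the models. We deform $SU(2)$ when $n=1$ and a Heisenberg nilmanifold when $n\ge2$.

## 2. Background

Let $d_H$ be the horizontal differential, $L=d\theta\wedge{}$, and $\Lambda=L^*$. For $k\le n$, the space $\mathcal E^k$ of the contact complex is identified with the primitive horizontal $F$-valued $k$-forms. For $k<n$, the differential $d_k$ is the primitive part of $d_H$. In degree $n$ it is
$$D=\theta\wedge(\mathcal L_T+d_HL^{-1}d_H).$$
The Laplacians are
$$\Delta_k=(d_{k-1}d_{k-1}^*)^2+(d_k^*d_k)^2\quad(k<n),\qquad \Delta_n=(d_{n-1}d_{n-1}^*)^2+D^*D.$$
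The Hodge star identifies $(\mathcal E^k,\Delta_k)$ with $(\mathcal E^{2n+1-k},\Delta_{2n+1-k})$.

In the normalized complex, $d_k$ is replaced by $|n-k|^{-1/2}d_k$ for $k\ne n$. We identify the two complexes by fixed constants in each degree.

For a function $f$, taking traces over the nonzero spectrum, put
$$Z(s;f)=\sum_{k=0}^n(-1)^k(n+1-k)\operatorname{Tr}\big(f\Delta_k^{-s/2}\big).$$
The torsion metric is $\mathcal T\cdot|\cdot|_{L^2}$, where $\log\mathcal T=\partial_sZ(0;1)$. Subscripts $C$ and $N$ indicate the normalization. We use three known facts.

**(F1) Heat expansion** ([P, Ch. 5], [RuS, §3.1], [DH]). The kernel of $e^{-t\Delta_k}$ has an expansion on the diagonal in powers of $t^{1/2}$. Its constant term $q_k$ is an endomorphism-valued density depending only on the germ of the structure. If $\Delta_k$ is invertible and $A$ is a bundle endomorphism, then $\operatorname{Tr}(A\Delta_k^{-s})$ continues meromorphically, with value $\int\operatorname{tr}(Aq_k)$ at $s=0$. The parametrix construction is smooth in parameters, so for invertible families this continuation commutes with derivatives in the parameters.

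**(F2) Anomaly formula** ([RuS, Cor. 3.7]; [H1, §2] for any Rockland complex). The complex depends only on $H$. If a path of structures gives $L^2$ products $h_k$ on $\mathcal E^k$, then
$$\partial_\tau\log\|\cdot\|=\frac12\sum_{k=0}^{2n+1}(-1)^k\int_M\operatorname{tr}(h_k^{-1}\dot h_k\,q_k).$$
Replacing $\theta$ by $e^{\rho f}\theta$ multiplies the integrand of $h_k$ by $e^{(n+1-k)\rho f}$ for $k\le n$, and that of $h_{2n+1-k}$ by the inverse factor. For acyclic $F$ this gives
$$\partial_\rho|_{\rho=0}\log\mathcal T(e^{\rho f}\theta,J)=Z(0;f).\tag{1}$$

**(F3) Dimension three** ([AQ, Cor. 3 and the discussion after it], with [RuS, Cor. 3.8]). There are universal constants $C_1,C_2$ such that
$$\log(\|\cdot\|_C/\|\cdot\|_{RS})=\operatorname{rk}F\int_M(C_1\kappa^2+C_2\chi^2)\,d\mathrm{vol}_g.$$
The left side vanishes on CR Seifert manifolds [RuS, Thm 4.2].

Fact (F3) is used only for Theorem A.

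## 3. Dimension three

Take left-invariant fields on $SU(2)$ with $[X_0,Y_0]=T$, $[T,X_0]=Y_0$ and $[Y_0,T]=X_0$. Let $\theta$ be the form dual to $T$. Define $J_\tau$ by declaring $X=e^{\tau/2}X_0$ and $Y=e^{-\tau/2}Y_0$ orthonormal. Then
$$[X,Y]=T,\qquad[T,X]=e^\tau Y,\qquad[Y,T]=e^{-\tau}X.$$
Hence $\chi=|\sinh\tau|$ and $\kappa=\cosh\tau$. The volume is $16\pi^2$, since $\tau=0$ is the round sphere of radius 2. Take $F$ trivial of rank one.

**Proposition 1.** $\partial_\tau^2|_{\tau=0}\log\|\cdot\|_C=-4\log2$.

*Proof.* Write a horizontal 1-form by its components $(\alpha_1,\alpha_2)$ on $X,Y$. Its Rumin lift $\tilde\alpha$ has $T$-component $X\alpha_2-Y\alpha_1$. Evaluating $D\alpha=d\tilde\alpha$ on $(Y,T)$ and $(T,X)$ represents $D$ by the symmetric operator
$$S=\begin{pmatrix}-Y^2-e^{-\tau}&YX-T\\ XY+T&-X^2-e^\tau\end{pmatrix}.$$
Since $Sd_0=0$, we have $\Delta_1=P^2$, where
$$P=S+d_0d_0^*=-(X^2+Y^2)+2T\begin{pmatrix}0&-1\\1&0\end{pmatrix}-\cosh\tau+\sigma\sinh\tau,\qquad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
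This operator is invertible because $H^1(S^3)=0$.

The products $h_0$ and $h_3$ are constant. We have $h_1^{-1}\dot h_1=\sigma$, and $h_2^{-1}\dot h_2$ corresponds to $-\sigma$ under the Hodge star. So (F2) gives
$$\partial_\tau\log\|\cdot\|_C=-\operatorname{Tr}(\sigma|P|^{-s})\big|_{s=0}.\tag{2}$$

By Peter–Weyl, $L^2(SU(2))$ is a sum of spaces of dimension $x+y$, indexed by $x,y\in\{\frac12,\frac32,\dots\}$, on which $-(X_0^2+Y_0^2)=xy-\frac14$ and $2T=i(x-y)$. Diagonalize the rotation matrix in $P$. At $\tau=0$, the eigenvalues of $P$ are
$$\lambda_\pm=xy\pm(x-y)-\tfrac54,$$
and $\sigma$ exchanges the corresponding eigenvectors. Moreover $\dot P=Y_0^2-X_0^2+\sigma$, and $Y_0^2-X_0^2$ preserves the sign $\pm$. First-order perturbation theory in each representation therefore gives, for large $\operatorname{Re}s$,
$$\partial_\tau|_0\operatorname{Tr}(\sigma|P|^{-s})=2\Psi(s),\qquad\Psi(s)=\sum_{x,y}(x+y)\frac{|\lambda_+|^{-s}-|\lambda_-|^{-s}}{\lambda_+-\lambda_-}.$$
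When $x=y$, the quotient means the derivative. By (2), it suffices to prove $\Psi(0)=\log4$. We split the sum into three parts.

*The term $x=y=\frac12$* equals $s$, and contributes $0$.

*The terms with exactly one index equal to $\frac12$* sum to
$$\sum_{p\ge1}\Big(1+\frac1p\Big)\Big[\Big(\frac{3p}2-1\Big)^{-s}-\Big(\frac p2+1\Big)^{-s}\Big].$$
In terms of Hurwitz zeta functions, the part with coefficient $1$ contributes $\zeta(0,\frac13)-\zeta(0,3)=\frac83$. The part with coefficient $1/p$ equals $\big((3/2)^{-s}-(1/2)^{-s}\big)\zeta(1+s)+O(s)$, and contributes $-\log3$.

*For $x,y\ge\frac32$*, put $c=\frac54-u^2$. The quotient equals
$$-\frac s2\int_{-1}^1\big((x-u)(y+u)-c\big)^{-s-1}du.$$
Since $(x-u)(y+u)\ge c+1$, the binomial expansion in $c$ converges geometrically. Write $x+y=(x-u)+(y+u)$ and use the symmetry $u\mapsto-u$. These terms then sum to
$$-s\sum_{k\ge0}\binom{s+k}{k}\int_{-1}^1c^k\,\zeta(s+k,\tfrac32-u)\,\zeta(s+k+1,\tfrac32+u)\,du.$$
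Only $k=0,1$ contribute at $s=0$. They give $2-\int_{-1}^1c\,(\log\Gamma)''(\frac32+u)\,du$. Integrate by parts twice and use Raabe's formula $\int_a^{a+1}\log\Gamma=\frac12\log2\pi+a\log a-a$:
$$\int_{-1}^1c\,(\log\Gamma)''(\tfrac32+u)\,du=\frac23+2\log\frac{3\pi}4-2\int_{1/2}^{5/2}\log\Gamma=\frac{14}3-\log12.$$

Altogether, $\Psi(0)=(\frac83-\log3)+(\log12-\frac83)=\log4$. ∎

**Proof of Theorem A.** At $\tau=0$ the sphere is CR Seifert, with $\chi=0$ and $\kappa=1$. So $C_1=0$ in (F3). Along the family, the logarithm of the ratio is then $16\pi^2C_2\sinh^2\tau$. The Ray–Singer metric does not depend on $\tau$, so Proposition 1 gives $32\pi^2C_2=-4\log2$. Finally, a three-dimensional structure is Sasakian exactly when $\mathcal L_Tg=0$. ∎

## 4. Finite-dimensional blocks

In Sections 4 and 5 we assume $n\ge2$. The horizontal forms on our model will split into the blocks studied here.

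Fix $m>0$. For $\mu\ge m$, put $\mu'=(\mu+m)/2$ and $\mu''=(\mu-m)/2$. Let $V_\mu$ have an orthonormal basis $e_0,e_+,e_-,e_2$ of degrees $0,1,1,2$. Define
$$Le_0=e_2,\quad\partial e_0=\sqrt{\mu'}\,e_+,\quad\bar\partial e_0=\sqrt{\mu''}\,e_-,\quad\partial e_-=i\sqrt{\mu''}\,e_2,\quad\bar\partial e_+=-i\sqrt{\mu'}\,e_2,$$
and let these operators vanish on the other basis vectors.

A *block* is a graded tensor product $E=V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$. Write $|\mu|=\sum\mu_i$. Let $\Box'$ and $\Box''$ be the Laplacians of $\partial$ and $\bar\partial$, and put $\Box=\Box'+\Box''$. The following Kähler identities hold on each factor by inspection, and hence on $E$:
$$\partial^2=\bar\partial^2=0,\qquad\partial\bar\partial+\bar\partial\partial=-imL,\qquad\partial^*\bar\partial+\bar\partial\partial^*=0,$$
$$[\Lambda,\partial]=i\bar\partial^*,\qquad[\Lambda,\bar\partial]=-i\partial^*,\qquad\Box'-\Box''=m[\Lambda,L]=m(n-\deg).$$
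Also $L$ commutes with $\partial$, $\bar\partial$ and $\Box$.

Setting $d_H=\partial+\bar\partial$ and $\mathcal L_T=im$ defines the operators $\Delta_k$ on the primitive vectors of $E$. As in [R2], extend the *normalized* $\Delta^{1/2}$ to an operator $\mathbf D$ on $E$ commuting with $L$.

Define polynomials $c_r(v)$ in $\cosh v$, of degree at most $n-1$, by
$$\sum_{r=1}^n(-1)^{r-1}c_r(v)\sin r\varphi=\sin\varphi\,(2\cosh v-2\cos\varphi)^{n-1}.\tag{3}$$

**Lemma 2.** *Suppose all $\mu_i>m$. Then $E$ is an orthogonal sum of subspaces $U$ invariant under $L,\partial,\bar\partial$ and their adjoints. Each has parameters $r\in\{1,\dots,n\}$ and $\lambda>rm$, and:*

1. *$\mathbf D=\lambda/r$ on $U$.*
2. *$U$ contributes $(-1)^{n-r}\big(1-(\frac r{r-1})^s\big)\lambda^{-s}$ to $Z_C(s;1)$ if $r\ge2$, and $0$ if $r=1$.*
3. *$\sum_{U:\,r(U)=r}e^{-v\lambda/m}=e^{-v|\mu|/m}c_r(v)$.*

*Proof.* In a nonzero invariant subspace, choose a unit vector $\alpha$ of lowest degree $n-r$ with $\Box\alpha=\lambda\alpha$. It is killed by $\Lambda$, $\partial^*$ and $\bar\partial^*$. Its eigenvalues under $\Box'$ and $\Box''$ are $\lambda'=(\lambda+rm)/2$ and $\lambda''=(\lambda-rm)/2$. Both are positive, since $\Box'$ and $\Box''$ are positive on each factor.

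The vectors $\partial\alpha$ and $\bar\partial\alpha$ are primitive and orthogonal, with squared norms $\lambda'$ and $\lambda''$. In particular $r\ge1$. The identities give $\Lambda\partial\bar\partial\alpha=i\lambda''\alpha$ and $\|\partial\bar\partial\alpha\|^2=\lambda''(\lambda'-m)$. Hence there is a primitive $\beta$ with
$$\partial\bar\partial\alpha=\beta+\frac{i\lambda''}rL\alpha,\qquad\bar\partial\partial\alpha=-\beta-\frac{i\lambda'}rL\alpha,\qquad\|\beta\|^2=\frac{r-1}r\lambda'\lambda''.\tag{4}$$
Let $U$ be spanned by the Lefschetz strings of $\alpha,\partial\alpha,\bar\partial\alpha,\beta$. These have lengths $r+1,r,r,r-1$ and $\Box$-eigenvalues $\lambda,\lambda+m,\lambda-m,\lambda$. Commuting adjoints to the right shows that $U$ is invariant. Repeating the construction in its orthogonal complement gives the decomposition.

By (4), the unnormalized $d^*d$ on $U$ has the eigenvalue $\lambda$ in degree $n-r$. If $r\ge2$, its only other nonzero eigenvalue is
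$$\|\beta\|^2(1/\lambda'+1/\lambda'')=\lambda(r-1)/r,$$
in degree $n-r+1$. If $r=1$, then
$$D\bar\partial\alpha=-D\partial\alpha=i\theta\wedge(\lambda''\partial\alpha+\lambda'\bar\partial\alpha),$$
so $D^*D$ has the single nonzero eigenvalue $\lambda^2$. This proves 1 and 2.

For 3, compute the trace of $z^{\deg-n}e^{-v\Box/m}$. On $E$ it is $e^{-v|\mu|/m}(z+z^{-1}+2\cosh v)^n$. On $U$ it is
$$e^{-v\lambda/m}(z+z^{-1}+2\cosh v)\frac{z^r-z^{-r}}{z-z^{-1}}.$$
Put $z=-e^{i\varphi}$ and compare with (3). ∎

The next lemma is an instance of the modified dimensions of [GPT], for $\mathfrak{sl}(2|1)$. We prove it directly. Write $\operatorname{Str}$ for the supertrace and $\Pi_U$ for the orthogonal projection onto $U$.

**Lemma 3.** *In the setting of Lemma 2, every even endomorphism $A$ of $V_{\mu_1}$ satisfies*
$$\operatorname{Str}_E\big(\Pi_U(A\otimes1)\big)=(-1)^{n-r}\frac{r(\mu_1^2-m^2)}{\lambda^2-r^2m^2}\operatorname{Str}A.$$

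*Proof.* Since $U$ is invariant, the left side vanishes on supercommutators with $L,\partial,\bar\partial$ and their adjoints. These operators generate $\operatorname{End}V_{\mu_1}$. So the left side vanishes on all supercommutators, and is a multiple of $\operatorname{Str}A$.

To find the multiple, take
$$A=\operatorname{diag}\Big(0,-\frac1{4\mu_1'},\frac1{4\mu_1''},0\Big),\qquad\operatorname{Str}A=-\frac m{4\mu_1'\mu_1''}.$$
The $\mu_1$-derivatives of $\bar\partial$ and $\partial$ are $[A,\bar\partial]$ and $-[A,\partial]$. Those of $\Box'$ and $\Box''$ are both $\frac12$.

Write $\langle A\rangle_\xi=\langle A\xi,\xi\rangle/\|\xi\|^2$. Differentiating $\langle\Box''\xi,\xi\rangle$ and $\langle\Box'\xi,\xi\rangle$ for a fixed $\xi$ gives
$$\langle A\rangle_{\bar\partial\xi}-\langle A\rangle_\xi=\frac1{4\nu}\quad\text{if }\bar\partial^*\xi=0,\ \Box''\xi=\nu\xi,$$
$$\langle A\rangle_{\partial\xi}-\langle A\rangle_\xi=-\frac1{4\nu}\quad\text{if }\partial^*\xi=0,\ \Box'\xi=\nu\xi.$$
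Put $\delta=\frac1{4\lambda''}-\frac1{4\lambda'}=\frac{mr}{4\lambda'\lambda''}$. Taking $\xi=\alpha$ gives
$$\langle A\rangle_{\partial\alpha}+\langle A\rangle_{\bar\partial\alpha}-2\langle A\rangle_\alpha=\delta.$$
Next take $\xi=\bar\partial\alpha$ in the second identity, with $\nu=\lambda'-m$. Since $A$ commutes with $L$ and $\Lambda$, equation (4) gives
$$\|\beta\|^2\big(\langle A\rangle_\beta-\langle A\rangle_\alpha\big)=\tfrac14(\lambda'-m-\lambda'')=\tfrac14m(r-1).$$
Thus $\langle A\rangle_\beta-\langle A\rangle_\alpha=\delta$ when $r\geq2$. Finally, $\langle A\rangle$ is constant along each Lefschetz string. The supertrace on $U$ is therefore $(-1)^{n-r}(-r+(r-1))\delta$. Dividing by $\operatorname{Str}A$ gives the claim. ∎

For $\operatorname{Re}s>-1$ and $v>0$, define
$$g_s(v)=\int_0^\infty e^{-\max(v,w)}\sinh(\min(v,w))\,w^{s-1}dw,$$
$$W_s(v)=v^s\sum_{r=2}^n(-1)^r\,\frac{(\frac r{r-1})^s-1}s\,c_r(v),\qquad K_s(v)=\sum_{r=1}^n(-1)^{r-1}c_r(v)\,g_s(rv).$$
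The kernel in $g_s$ is the Dirichlet Green function of $1-\partial_w^2$ on the half-line. Its Laplace transform in $v$ is $(e^{-w}-e^{-wy})/(y^2-1)$. Hence
$$\int_0^\infty e^{-vy}g_s(v)\,dv=\Gamma(s)\frac{1-y^{-s}}{y^2-1}\qquad(y>1).\tag{5}$$

**Lemma 4.** *The functions $v^{-s}W_s$ and $v^{-s-1}K_s$ are even and entire in $v$, and holomorphic for $\operatorname{Re}s>-1$. As $v\to+\infty$ they are $O(v^Ce^{(n-1)v})$, locally uniformly in $s$. Moreover $W_0>0$ and $K_0>0$ on $(0,\infty)$.*

*Proof.* The growth bounds and the regularity of $W_s$ follow from the definitions. For $\operatorname{Re}s>0$,
$$g_s(v)=\Gamma(s)\sinh v-\int_0^v\sinh(v-w)\,w^{s-1}dw.$$
Taking $\varphi=iv$ in (3) gives $\sum(-1)^{r-1}c_r(v)\sinh rv=0$. Therefore
$$K_s(v)=-\Gamma(s)\sum_r(-1)^{r-1}c_r(v)\sum_{l\ge0}\frac{(rv)^{s+2l+1}}{\Gamma(s+2l+2)}.$$
The same identity removes the pole at $s=0$. This proves the regularity of $K_s$.

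We have $g_0(v)=\int_0^\infty\frac{\sin\xi v}{1+\xi^2}\,d\xi$, because both sides have Laplace transform $\log y/(y^2-1)$. Apply (3) with $\varphi=\xi v$ and integrate by parts:
$$K_0(v)=\frac1{nv}\int_0^\infty\frac{\xi\,\big[(2\cosh v-2\cos\xi v)^n-(2\cosh v-2)^n\big]}{(1+\xi^2)^2}\,d\xi>0.$$

For $W_0$, use the probability measure $d\nu=\frac2\pi\sin^2\varphi\,d\varphi$ on $[0,\pi]$. For $0<\rho<1$, put
$$p=(2\cosh v-2\cos\varphi)^{n-1},\qquad k_\rho=\frac1{1-2\rho\cos\varphi+\rho^2}=\sum_{r\ge1}\rho^{r-1}\frac{\sin r\varphi}{\sin\varphi}.$$
In $\varphi$, the function $p$ is strictly increasing and $k_\rho$ is strictly decreasing. By (3) and Chebyshev's integral inequality,
$$\sum_{r\ge1}(-\rho)^{r-1}c_r=\int pk_\rho\,d\nu<\int p\,d\nu\int k_\rho\,d\nu=c_1.$$
So $\sum_{r\ge2}(-1)^r\rho^{r-2}c_r>0$. Multiply by $(1-\rho)/\log(1/\rho)$ and integrate over $(0,1)$. The result is
$$W_0=\sum_{r\geq2}(-1)^rc_r\log\frac r{r-1}>0.\qquad∎$$

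**Lemma 5.** *Let all $\mu_i\ge m$ and $\operatorname{Re}s>0$. The contribution of $E$ to $Z_C(s;1)$ is*
$$\frac{(-1)^{n-1}s\,m^{-s}}{\Gamma(s)}\int_0^\infty e^{-v|\mu|/m}W_s(v)\frac{dv}v.$$
*For every even endomorphism $A$ of $V_{\mu_1}$,*
$$\operatorname{Str}_E\big((A\otimes1)\mathbf D^{-s}\big)=\frac{(-1)^nm^{-s-2}}{\Gamma(s)}(\mu_1^2-m^2)\operatorname{Str}A\int_0^\infty e^{-v|\mu|/m}K_s(v)\,dv.$$

*Proof.* When all $\mu_i>m$, the proof of Lemma 2 shows that $\Delta^{1/2}\ge m$ in both normalizations. Both sides of each formula are therefore continuous up to $\mu_i=m$, and we may assume all $\mu_i>m$.

The first formula follows from parts 2 and 3 of Lemma 2.

For the second, note that $\operatorname{Str}_E(A\otimes1)=0$, because $V_{\mu_2}$ has superdimension zero. So we may replace $\mathbf D^{-s}$ by $\mathbf D^{-s}-m^{-s}$. By Lemma 3, with $y=\lambda/(rm)$, the subspace $U$ then contributes
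$$(-1)^{n-r}m^{-s-2}(\mu_1^2-m^2)\operatorname{Str}A\cdot\frac1r\,\frac{y^{-s}-1}{y^2-1}.$$
By (5),
$$\frac1r\,\frac{y^{-s}-1}{y^2-1}=-\frac1{\Gamma(s)}\int_0^\infty e^{-v\lambda/m}g_s(rv)\,dv.$$
Sum over $U$ using part 3 of Lemma 2. ∎

## 5. Perturbing the Heisenberg model

### The model

Let $\Sigma=\mathbb R^2/(\sqrt2\pi\mathbb Z\times3\sqrt2\mathbb Z)$, a torus of area $6\pi$. Choose a Hermitian line bundle $\ell$ on $\Sigma$ with curvature $-i\,dx\wedge dy$. It has degree 3.

Let $\widetilde M\to\Sigma^n$ be the $\mathbb R/2\pi\mathbb Z$-bundle with connection form $\theta$ whose $m$-th Fourier modes are the sections of $\ell^m\boxtimes\dots\boxtimes\ell^m$. Thus $d\theta=\sum dx_i\wedge dy_i$. Let $M$ be the quotient of $\widetilde M$ by the half-turn in the fibres, and let $F$ be the flat line bundle of this double cover. Then $F$-valued forms on $M$ are the odd Fourier modes on $\widetilde M$.

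For small $\tau$, put
$$f=2\cos(\sqrt2\,x_1),\qquad\theta_\tau=\theta+\tfrac\tau2f'(x_1)\,dy_1,$$
and let $J_\tau$ be the lift of the complex structure of $\Sigma^n$. This deformation multiplies the area form of the first torus by $\gamma=1-\tau f$. It changes the operator $\bar\partial$ on $\ell^m$ to $e^{-m\tau f/2}\bar\partial e^{m\tau f/2}$. Equivalently, we may keep $\bar\partial$ fixed and multiply the metric of $\ell^m$ by $e^{-m\tau f}$.

For $m>0$, the space $\Omega^*(\Sigma,\ell^m)$ is an orthogonal sum of spaces $V_\mu$, one for each element $e_0$ of an orthonormal eigenbasis of $\Box$ on sections. To see this, note that for $\mu>m$ the vector $e_0$ generates $V_\mu$ by the Kähler identities. For $\mu=m$, pair the $3m$ holomorphic sections $e_0$ with an orthonormal basis of the $3m$-dimensional space of holomorphic $\ell^m$-valued 1-forms. These serve as the vectors $e_-$. Completeness follows from Hodge theory and $H^1(\Sigma,\ell^m)=0$.

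The horizontal forms of mode $m>0$ are thus an orthogonal sum of blocks. Complex conjugation handles $m<0$. In particular all $\Delta_k$ are invertible, so $F$ is acyclic.

### The heat trace of the first factor

Define
$$\Theta_m(v,\tau)=\sum_\mu e^{-v\mu/m},$$
summed over the spectrum of $\Box$ on sections over the first torus. The corresponding sum for each flat factor is $3m/(2\sinh v)$.

**Lemma 6.** *Let $f_\mu$ be the compression to $V_\mu$ of multiplication by $f$. Then*
$$\partial_\tau\Theta_m=-\frac v{2m}\sum_\mu(\mu^2-m^2)\operatorname{Str}(f_\mu)\,e^{-v\mu/m}.$$

*Proof.* By Rellich's theorem, choose eigenvalues and eigenvectors analytic in $\tau$. The eigenvalues equal to $m$ are constant, so consider $\mu>m$. With $\bar\partial$ fixed, the $L^2$ products in degrees $0,1,2$ have weights $e^{-m\tau f}\gamma$, $e^{-m\tau f}$ and $e^{-m\tau f}\gamma^{-1}$.

The eigenvalues of $\bar\partial^*\bar\partial$ on $e_0$ and $e_+$ are $\mu''$ and $\mu'$. Also $|e_2|=|e_0|$ pointwise. Differentiating the Rayleigh quotients gives
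$$\frac{\dot\mu}{2\mu''}=m\langle f\rangle_{e_0}-m\langle f\rangle_{e_-}-\langle\dot\gamma/\gamma\rangle_{e_0},\qquad\frac{\dot\mu}{2\mu'}=m\langle f\rangle_{e_+}-m\langle f\rangle_{e_2}-\langle\dot\gamma/\gamma\rangle_{e_0}.$$
Subtracting, we get $\dot\mu=\frac12(\mu^2-m^2)\operatorname{Str}f_\mu$. ∎

For $|w|\le v$, put
$$\eta=\frac{\cosh v-\cosh w}{\sinh v}\in[0,1),\qquad E_k(v)=\int_{-v}^v\eta^k\,dw.$$

**Lemma 7.** *We have*
$$\partial_\tau^2\Theta_m(v,0)=\frac{3v}{2m\sinh^3v}\int_{-v}^v\eta^2e^{-\eta/m}\,dw.$$

*Proof.* On the flat torus, set
$$a=\frac{-i(\nabla_x+i\nabla_y)}{\sqrt{2m}},\qquad\mathcal N=a^*a,\qquad\varepsilon=e^{i\sqrt2x}.$$
Then $[a,a^*]=1$ and $[a,\varepsilon]=[a^*,\varepsilon]=m^{-1/2}\varepsilon$. The sections form $3m$ copies of the oscillator representation. In this decomposition, $\varepsilon$ is $\exp((a^*-a)/\sqrt m)$ tensored with a unitary matrix.

Write $\operatorname{tr}=\operatorname{Tr}/(3m)$ and $b=2v$. Then $\Theta_m=3m\,e^{-v}\operatorname{tr}e^{-bH}$, where
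$$H=\gamma^{-1}e^{m\tau f}a^*e^{-m\tau f}a=\mathcal N+\tau H_1+\tau^2fH_1+O(\tau^3),$$
$$H_1=\varepsilon(\mathcal N-\sqrt m\,a)+\varepsilon^{-1}(\mathcal N+\sqrt m\,a).$$
For a function $G(b_1,b_2)$, put $I(G)=\int_0^bG(b_1,b-b_1)\,db_1$. Duhamel's formula gives
$$\tfrac12\partial_\tau^2|_0\operatorname{tr}e^{-bH}=-b\operatorname{tr}(fH_1e^{-b\mathcal N})+\tfrac b2\,I\big(\operatorname{tr}(H_1e^{-b_1\mathcal N}H_1e^{-b_2\mathcal N})\big).\tag{6}$$
Translation by a third of the $x$-period lifts to $\ell^m$ with its connection, and multiplies $\varepsilon$ by a primitive cube root of unity. So the terms of total degree $\pm2$ in $\varepsilon$ have zero trace.

Put $\xi_j=e^{-b_j}$ and $R=(1-e^{-b})^{-1}$. Primes will denote derivatives in $b$. With $w=b_1-v$ we have $\eta=R(1-\xi_1)(1-\xi_2)$. Mehler's formula gives
$$\Phi:=\operatorname{tr}(\varepsilon\,\xi_1^{\mathcal N}\varepsilon^{-1}\xi_2^{\mathcal N})=R\,e^{-\eta/m}.$$
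We can move $a$ around the trace using $a\xi^{\mathcal N}=\xi\,\xi^{\mathcal N}a$ and $a\varepsilon^{\pm1}=\varepsilon^{\pm1}(a\pm m^{-1/2})$. This shows the following:

* Inserting $-\sqrt m\,a$ after $\varepsilon$ multiplies $\Phi$ by $p_1=R\xi_1(1-\xi_2)$.
* Inserting $\sqrt m\,a$ after $\varepsilon^{-1}$ multiplies it by $p_2=R\xi_2(1-\xi_1)$.
* Inserting both multiplies it by $p_1p_2$.

Thus (6) equals $bB$, where
$$B=2R'+I\big(\partial_1\partial_2\Phi-\partial_1(p_2\Phi)-\partial_2(p_1\Phi)+p_1p_2\Phi\big).$$
We have $I(\partial_1G)=I(G)'-G(0,b)$, and symmetrically for $\partial_2$. We also have
$$p_2(0,b)=p_1(b,0)=0,\qquad p_1+p_2=1-\eta,\qquad p_1p_2=(R-1)\eta.$$
Since $\Phi(0,b)=\Phi(b,0)=R$, the boundary terms cancel $2R'$, leaving
$$B=I(\Phi)''-I((1-\eta)\Phi)'+(R-1)I(\eta\Phi).$$
The coefficient of $(-1/m)^k/k!$ in $B$ is therefore
$$(RE_k)''-\big(R(E_k-E_{k+1})\big)'+R(R-1)E_{k+1}.\tag{7}$$

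Put $z=\coth v$ and $\vartheta=(z^2-1)\partial_z=-2\partial_b$. Then $R=(1+z)/2$. Heine's integral gives $E_k=2Q_k(z)$, where $Q_k$ is the Legendre function of the second kind. Its standard relations are
$$\vartheta Q_k=(k+1)(Q_{k+1}-zQ_k),\quad\vartheta Q_{k+1}=(k+1)(zQ_{k+1}-Q_k),\quad\vartheta^2Q_k=k(k+1)(z^2-1)Q_k.$$
After division by $(z^2-1)/4$, the three terms of (7), with their signs, become
$$\big(k(k+1)(1+z)-2kz\big)Q_k+2(k+1)Q_{k+1},\qquad-2kQ_k-2(k+2)Q_{k+1},\qquad2Q_{k+1}.$$
Their sum is $k(k-1)(1+z)Q_k=k(k-1)RE_k$. Hence
$$B=\frac R{4m^2\sinh^2v}\int_{-v}^v\eta^2e^{-\eta/m}\,dw.$$
Multiply by $2b\cdot3m\,e^{-v}$ and use $e^{-v}R=1/(2\sinh v)$. ∎

### The second variations

**Proposition 8.** *For $n\ge2$,*
$$\partial_\tau^2|_0\log\mathcal T_C(\theta_\tau,J_\tau)=\frac{(3/2)^n}{(n-1)!}\int_0^\infty\frac{W_0(v)E_{n+1}(v)}{\sinh^{n+2}v}\,dv>0,$$
$$\partial_\tau\partial_\rho|_{(0,0)}\log\mathcal T_N(e^{\rho f}\theta_\tau,J_\tau)=-\frac{2\,(3/2)^n}{(n-2)!}\int_0^\infty\frac{K_0(v)E_n(v)}{\sinh^{n+2}v}\,dv<0.$$

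*Proof.* As observed in [R2, §3.1], the Lefschetz decomposition of the horizontal forms contains $n+1-k$ copies of $\mathcal E^k$. Hence $Z_N(s;f)$ is the supertrace of $f\mathbf D^{-s}$ on horizontal forms. Sum Lemma 5 over the blocks and use Lemma 6. For large $\operatorname{Re}s$, with $m$ running over the positive odd integers,
$$Z_C(s;1)=\frac{2(-1)^{n-1}s}{\Gamma(s)}\sum_mm^{-s}\int_0^\infty\Theta_m\Big(\frac{3m}{2\sinh v}\Big)^{n-1}W_s\,\frac{dv}v,$$
$$Z_N(s;f)=\frac{4(-1)^{n-1}}{\Gamma(s)}\sum_mm^{-s-1}\int_0^\infty\partial_\tau\Theta_m\Big(\frac{3m}{2\sinh v}\Big)^{n-1}K_s\,\frac{dv}v.$$

We check that these can be differentiated termwise. Transport $\Box$ on sections to the flat $L^2$ space, and let $\mathfrak q_\tau$ be its quadratic form. The connection changes by $O(m)$ and $\mathfrak q_\tau\ge m$. Hence $\mathfrak q_0\le Cm\,\mathfrak q_\tau$ and $|\partial_\tau^j\mathfrak q_\tau|\le Cm\,\mathfrak q_\tau$. The min–max principle and Duhamel's formula then give
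$$|\partial_\tau^j\Theta_m|\le Cm^{j+2}v^{-1}e^{-v/4}\qquad(j\le2).$$
With Lemma 4, this suffices for large $\operatorname{Re}s$.

Now insert Lemma 7 and expand $e^{-\eta/m}$. We obtain
$$\partial_\tau^2|_0Z_C(s;1)=2(-1)^{n-1}(3/2)^n\,s\,\mathcal M_0(s),\qquad\partial_\tau|_0Z_N(s;f)=4(-1)^{n-1}(3/2)^n\mathcal M_1(s).$$
Here, with $k^0_s=W_s$, $k^1_s=K_s$ and $z_j=s+j+p+2-n$,
$$\mathcal M_p(s)=\frac1{\Gamma(s)}\sum_{j\ge0}\frac{(-1)^j}{j!}(1-2^{-z_j})\zeta(z_j)\int_0^\infty\frac{k_s^p(v)E_{j+2}(v)}{\sinh^{n+2}v}\,dv.$$

We continue this to $\operatorname{Re}s>-1$. The integrand decays exponentially at infinity. Near zero, $E_k$ is $v^{k+1}$ times an even analytic function. By Lemma 4, the integrand is therefore $v^{z_j-1}$ times an even analytic function. So the integral has at most simple poles, at $z_j=0,-2,-4,\dots$. These are cancelled by the zeros of $(1-2^{-z_j})\zeta(z_j)$. The tail of the series converges locally uniformly, because $0\le E_{k+1}\le E_k$.

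The only pole of the series at $s=0$ thus comes from $j=n-1-p$, where $z_j=s+1$. The zeta factor has residue $\frac12$ there, so
$$\mathcal M_p(0)=\frac{(-1)^{n-1-p}}{2\,(n-1-p)!}\int_0^\infty\frac{k_0^p\,E_{n+1-p}}{\sinh^{n+2}v}\,dv.$$
The two formulas follow from (F1), the definition of $\mathcal T_C$, and (1). Their signs follow from Lemma 4. ∎

The structures $(\theta_\tau,J_\tau)$ are CR Seifert. So the first formula also shows that the Seifert theorem of [RuS] fails for the unnormalized torsion in every dimension above three.

## 6. Proof of Theorem B

Fix $n$ and a normalization. By (F1) and (F2), along any path of structures on a fixed contact manifold,
$$\partial_\tau\log\|\cdot\|=\operatorname{rk}F\int_M\mathcal G_{\theta,J}(\dot\theta,\dot J).$$
The density $\mathcal G$ is pointwise linear in $(\dot\theta,\dot J)$ and depends only on the germ of $(\theta,J)$. It is unchanged when $\theta$ and $\dot\theta$ are multiplied by the same positive constant, since this only rescales the heat time.

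First, $\mathcal G$ is nonzero at some point for some structure. For $n=1$ this follows from Proposition 1. For $n\ge2$ it follows from Proposition 8. In the unnormalized case, we use Gray's theorem to pull the path $(\theta_\tau,J_\tau)$ back to a fixed contact distribution.

By Darboux's theorem, we may place this germ in the Heisenberg group. Structures are the sections of a bundle with contractible fibres. So there is a compactly supported path from the flat structure to a structure having this germ. Let $\delta$ be the integral of $\mathcal G$ over the group and along the path. If $\delta=0$, prolong the path by a small variation supported where $\mathcal G\ne0$. In this way we arrange that $\delta\ne0$.

Now let $(M,H,F)$ be arbitrary, and choose a structure that is flat on a Darboux ball. For any $k$, use Heisenberg dilations and translations to place $k$ disjoint copies of the path in this ball. In each copy, multiply the contact form by the constant that makes it agree with the flat form outside the support. Running all the copies changes $\log\|\cdot\|$ by exactly $k\,\delta\operatorname{rk}F$. The Ray–Singer metric does not change. Letting $k\to\infty$ proves the theorem. ∎
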